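# Flat and silting epimorphisms: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Šťovíček proved that a homomorphism from a commutative ring is a flat epimorphism if and only if it is a silting epimorphism. We give a short proof using only basic module theory. In one direction we write down the partial silting module by generators and relations. In the other we prove a Nakayama lemma for maps between free modules of infinite rank. The same construction shows that every right flat epimorphism of arbitrary rings is silting.

## 1. Introduction

Rings are unital, and modules are right modules unless stated otherwise. For a map $\sigma\colon P\to Q$ of projective $A$-modules, put

$$
\begin{aligned}
\mathcal D_\sigma&=\{X\mid \operatorname{Hom}_A(\sigma,X)\text{ is surjective}\},\\
\mathcal X_\sigma&=\{X\mid \operatorname{Hom}_A(\sigma,X)\text{ is bijective}\}.
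\end{aligned}
$$

The module $T=\operatorname{Coker}\sigma$ is *partial silting* with respect to $\sigma$ if $\mathcal D_\sigma$ is a torsion class containing $T$ [AMV1]. A torsion class is a class closed under quotients, extensions and direct sums.

Let $\lambda\colon A\to B$ be a ring epimorphism. We use the following standard facts [St, §XI.1].

* The multiplication map $B\otimes_AB\to B$ is bijective.
* Every $A$-linear map between $B$-modules is $B$-linear. We may therefore regard $\operatorname{Mod}B$ as a full subcategory of $\operatorname{Mod}A$.
* An $A$-module $X$ lies in $\operatorname{Mod}B$ if and only if $X\to X\otimes_AB$ is bijective.

The epimorphism $\lambda$ is *flat* if $B$ is flat as a right $A$-module. It is *silting* if $\operatorname{Mod}B=\mathcal X_\sigma$ for some $\sigma$ whose cokernel is partial silting with respect to $\sigma$; see [AMV2] and [Š, Definition 3.9].

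**Theorem A** (Šťovíček [Š]). *Let $A$ be a commutative ring and $\lambda\colon A\to B$ a ring homomorphism. Then $\lambda$ is a flat epimorphism if and only if it is a silting epimorphism. In this case $B$ is commutative.*

### Previous work

Marks and Šťovíček showed that universal localizations are silting epimorphisms [MS, Theorem 6.7]. For commutative noetherian rings, flatness of silting epimorphisms follows from [AMSTV, Proposition 4.5]. The only earlier proof of Theorem A that I know is the one in [Š], which runs as follows.

* *Flat implies silting.* The Gabriel filter of $\lambda$ is written as a directed union of countably based perfect Gabriel filters. Positselski's theorem [P] says that the corresponding localizations have projective dimension at most one. They are then combined using tilting theory in the morphism category and the small object argument, as in [MS]. This also works for noncommutative rings under two additional hypotheses on the filter [Š, Theorem 4.8].
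* *Silting implies flat.* One reduces to a local ring and applies the theorem that silting classes are of finite type [MS, AH]. This is the silting version of the Bazzoni–Herbera theorem [BH].

### What is new

Sections 2 and 3 prove Theorem A without any of these results. They use only the three facts above and textbook module theory. The partial silting module is given by an explicit presentation, whereas [Š, end of §4] remarks that an explicit description is not easy.

Commutativity enters Section 2 only in its last paragraph. Section 4, which is not needed for Theorem A, replaces that paragraph and so removes both additional hypotheses from [Š, Theorem 4.8].

**Theorem B.** *Every flat epimorphism of arbitrary rings is a silting epimorphism.*

Several ideas have known sources. Lemma 1 is standard in the theory of flat epimorphisms [St, Chapter XI]. Lemma 2 is a Mittag-Leffler argument for a telescope. Indexing generators by words goes back to Fuchs and Salce; see [AH, Construction 4.5] and [Š, Example 3.13]. In Lemma 3 we extract finiteness from a map into a direct sum, a device familiar from [BH, AHe]. The reduction to local rings follows [Š].

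## 2. Flat implies silting

Let $\lambda\colon A\to B$ be a flat epimorphism. We write $\bar C$ for the image under $\lambda$ of an element or matrix $C$ over $A$. Elements of $X^d$ are rows, on which matrices act from the right.

Let $\mathcal G$ be the set of left ideals $I\subseteq A$ with $B\lambda(I)=B$. Call a module $X$ *divisible* if $XI=X$, that is, $X\otimes_AA/I=0$, for all $I\in\mathcal G$. Since tensor products are right exact and preserve direct sums, the divisible modules form a torsion class $\mathcal D$. This class contains $\operatorname{Mod}B$.

We will construct $\sigma$ such that

$$
\mathcal D_\sigma=\mathcal D,\qquad \operatorname{Coker}\sigma\in\mathcal D,\qquad \mathcal X_\sigma=\operatorname{Mod}B.
$$

**Lemma 1.**

(a) *If $N$ is a left $A$-module and $v\in N$ satisfies $1\otimes v=0$ in $B\otimes_AN$, then $\operatorname{Ann}(v)\in\mathcal G$.*

(b) *For every row $b\in B^d$, the left ideal $I_b=\{s\in A\mid \bar sb\in\lambda(A)^d\}$ lies in $\mathcal G$.*

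(c) *Let $C$ and $C'$ be matrices over $A$ of sizes $m\times d$ and $m'\times d$. If $\bar C=V\bar C'$ for a matrix $V$ over $B$, then $X^mC\subseteq X^{m'}C'$ for every divisible module $X$.*

*Proof.* (a) Put $I=\operatorname{Ann}(v)$. By flatness, the embedding $A/I\to N$ induces an embedding $B/B\lambda(I)\to B\otimes_AN$. This sends $1$ to $1\otimes v=0$, so $B\lambda(I)=B$.

(b) Apply (a) to $N=(B/\lambda(A))^d$. Here $B\otimes_AN=0$ because $B\otimes_AA\to B\otimes_AB$ is surjective.

(c) Let $c$ be a row of $C$, and let $L\subseteq A^d$ be the left submodule spanned by the rows of $C'$. By hypothesis, (a) applies to the class of $c$ in $A^d/L$. So $Ic\subseteq L$ for some $I\in\mathcal G$, and $Xc=XIc\subseteq X^{m'}C'$. ∎

### Towers

A *tower* is a sequence $t=(a_n,b_n,C_n)_{n\ge0}$ of the following kind. Each $a_n$ is a column over $B$ and each $b_n$ is a row over $B$, both of some finite length $d_n\ge1$. Each $C_n$ is a $d_{n+1}\times d_n$ matrix over $A$. We require

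$$
d_0=1,\qquad a_0=b_0=1,\qquad b_na_n=1,\qquad \bar C_n=a_{n+1}b_n.
$$

Any finite initial part of a tower can be continued. Indeed, given $b_n$, Lemma 1(b) provides a column $a_{n+1}$ with entries in $\lambda(I_{b_n})$ and a row $b_{n+1}$ with $b_{n+1}a_{n+1}=1$. The matrix $a_{n+1}b_n$ has entries in $\lambda(A)$, and we let $C_n$ be any lift of it.

At the first step, we can take for $C_0$ any column over $A$ such that $a_1=\bar C_0$ has a left inverse $b_1$. Hence:

$$
\text{for every } I\in\mathcal G\text{ there is a tower whose column } C_0\text{ has entries in } I. \tag{1}
$$

**Lemma 2.** *Fix a tower and a divisible module $X$. Given $y_0\in X$ and $z_n\in X^{d_n}$ for $n\ge0$, there exist $y_n\in X^{d_n}$ for $n\ge1$ such that*

$$
y_{n+1}C_n-y_n=z_n\qquad(n\ge0). \tag{2}
$$

*If $X$ is a $B$-module, the solution is unique.*

*Proof.* Since $b_1\bar C_0=1$, the entries of $C_0$ generate a left ideal in $\mathcal G$. Thus $X^{d_1}C_0=X$. Also $\bar C_n=(a_{n+1}b_{n+2})\,\bar C_{n+1}\bar C_n$, so Lemma 1(c) gives

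$$
X^{d_{n+1}}C_n\subseteq X^{d_{n+2}}C_{n+1}C_n.
$$

We can therefore choose $u_n\in X^{d_n}$ for $n\geq 1$, one after another, with

$$
u_1C_0=y_0+z_0,\qquad u_{n+2}C_{n+1}C_n=(u_{n+1}+z_{n+1})C_n\quad(n\ge0). \tag{3}
$$

The rows $y_n=u_{n+1}C_n-z_n$, for $n\ge 0$, begin with the prescribed $y_0$ and satisfy (2).

For uniqueness, let $X$ be a $B$-module, and suppose that $y_0=0$ and all $z_n=0$. Then (2) reads $y_n=y_{n+1}a_{n+1}b_n$. Multiplying by $a_n$ gives $y_na_n=y_{n+1}a_{n+1}$. All these products therefore equal $y_0a_0=0$, and so $y_n=(y_{n+1}a_{n+1})b_n=0$. ∎

### The presentation

A *letter* is a triple $(t,n,i)$, where $t$ is a tower, $n\ge1$ and $1\le i\le d_n^{\,t}$. Let $Q$ be the free $A$-module with basis $(x_w)$ indexed by the nonempty finite words $w$ in these letters. For the empty word, put $x_\varnothing=0$.

For every word $w$, possibly empty, and every tower $t$, define rows of elements of $Q$ by

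$$
y_0^{w,t}=x_w,\qquad y_n^{w,t}=\big(x_{w(t,n,i)}\big)_{1\le i\le d_n^{\,t}}\quad(n\ge1).
$$

Here $w(t,n,i)$ is the word $w$ followed by the letter $(t,n,i)$. Let $P$ be the free module with one basis element for each position in each of the rows

$$
y_{n+1}^{w,t}\,C_n^{\,t}-y_n^{w,t}\qquad(w\text{ a word},\ t\text{ a tower},\ n\ge0). \tag{4}
$$

Let $\sigma\colon P\to Q$ send each basis element to the entry in that position, and put $T=\operatorname{Coker}\sigma$.

Factoring a map $P\to X$ through $\sigma$ means choosing values in $X$ for the unknowns $x_w$ so that the expressions (4) take prescribed values. This linear system consists of one block of the form (2) for each pair $(w,t)$.

**Step 1: $\mathcal D\subseteq\mathcal D_\sigma$ and $\operatorname{Mod}B\subseteq\mathcal X_\sigma$.** Let $X$ be divisible. We solve the system by induction on word length, starting from $x_\varnothing=0$.

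Suppose that $x_w$ has been chosen for all words of length at most $\ell$. In each block $(w,t)$ with $w$ of length $\ell$, the value $y_0^{w,t}=x_w$ is now given. The remaining unknowns of these blocks are the $x_{w'}$ with $w'$ of length $\ell+1$, and each belongs to exactly one of these blocks. So Lemma 2 solves these blocks independently. If $X$ is a $B$-module, the choice at each stage is unique.

**Step 2: $\mathcal D_\sigma\subseteq\mathcal D$.** For $w=\varnothing$ and $n=0$, the expression (4) is $y_1^{\varnothing,t}C_0^{\,t}$. If $X\in\mathcal D_\sigma$, it can take any prescribed value in $X$. By (1), $X=XI$ for all $I\in\mathcal G$.

**Step 3: $T\in\mathcal D$.** In $T$ we have $x_w=y_1^{w,t}C_0^{\,t}$ for every tower $t$. By (1), $x_w\in TI$ for all $I\in\mathcal G$. Given $I\in\mathcal G$ and $r\in A$, the left ideal $J=\{s\mid sr\in I\}$ lies in $\mathcal G$, by Lemma 1(a) applied to $A/I$. Thus $x_wr\in TJr\subseteq TI$, and hence $T=TI$.

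By Steps 1–3, $T$ is partial silting with respect to $\sigma$. One inclusion remains.

**Step 4: $\mathcal X_\sigma\subseteq\operatorname{Mod}B$.** Let $X\in\mathcal X_\sigma$. We must show that $X\to X\otimes_AB$ is bijective. By Step 2, $X$ is divisible. Given $x\in X$ and $b\in B$, write $x=\sum_j x_js_j$ with $x_j\in X$ and $s_j\in I_b$. Then $x\otimes b=\sum_j x_j\otimes\bar s_jb$ lies in the image of $X$. So the map is surjective.

For injectivity, assume that $A$ is commutative. If $x\otimes1=0$, then $I=\operatorname{Ann}(x)\in\mathcal G$ by Lemma 1(a). Consider the submodule $X'=\{x'\in X\mid x'I=0\}$, which contains $x$. Any map $f\colon P\to X'$ equals $g\sigma$ for some $g\colon Q\to X$. For $s\in I$ we have $(sg)\sigma=sf=0$, so $sg=0$ because $X\in\mathcal X_\sigma$. Thus $g$ takes values in $X'$. This shows that $X'\in\mathcal D_\sigma=\mathcal D$. Hence $X'=X'I=0$, and $x=0$.

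This proves that every flat epimorphism from a commutative ring is silting. ∎

## 3. Silting implies flat

**Lemma 3.** *Let $(R,\mathfrak m,k)$ be a commutative local ring. Let $\sigma\colon P\to Q$ be a map of projective $R$-modules such that $\mathcal D_\sigma$ is closed under direct sums. If $\sigma\otimes k$ is bijective, then so is $\sigma$.*

*Proof.* Adding to $\sigma$ the identity of a large free module, we may assume that $P$ and $Q$ are free (Eilenberg's swindle). Fix bases of both.

*Injectivity.* Let $P_0\subseteq P$ be spanned by finitely many basis elements. Modulo $\mathfrak m$, the map $\sigma|_{P_0}$ has a left inverse, which we lift to $\rho\colon Q\to P_0$. The determinant of $\rho\sigma|_{P_0}$ is a unit, so $\sigma|_{P_0}$ is a split monomorphism. Taking the union over all such $P_0$, we see that $\sigma\otimes N$ is injective for every module $N$. From now on we regard $P\subseteq Q$ and $P\otimes N\subseteq Q\otimes N$. By hypothesis, $Q=P+\mathfrak mQ$.

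*A test module.* Write $N^+=\operatorname{Hom}_{\mathbb Z}(N,\mathbb Q/\mathbb Z)$. Let $M=R^{++}$, and let $e\in M$ be evaluation at $1$. For every ideal $\mathfrak a$ and every $r\in R$,

$$
re\in\mathfrak aM\ \Longrightarrow\ r\in\mathfrak a. \tag{5}
$$

Indeed, if $r\notin\mathfrak a$, choose $\chi\in R^+$ with $\chi(\mathfrak a)=0$ and $\chi(r)\ne0$. Every element of $\mathfrak aM$ vanishes at $\chi$, but $re$ does not.

The map $\operatorname{Hom}_R(\sigma,M)\cong(\sigma\otimes R^+)^+$ is surjective, so $M\in\mathcal D_\sigma$. Therefore $P\otimes M$, a direct sum of copies of $M$, also lies in $\mathcal D_\sigma$. We obtain a linear map

$$
h\colon Q\to P\otimes M\qquad\text{with}\qquad h(p)=p\otimes e\ \text{ for all }p\in P.
$$

*Surjectivity.* Fix $q\in Q$, and choose $P_0$ as above with $h(q)\in P_0\otimes M$. Let $\pi\colon Q\to Q$ be a projection with kernel $P_0$, and put $v=\pi(q)$. The linear map

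$$
f\colon Q\to Q\otimes M,\qquad f(x)=(\pi\otimes M)\big(x\otimes e-h(x)\big),
$$

vanishes on $P$. Since $q-v\in P_0$ and $\pi\otimes M$ kills $h(q)$, we have $f(v)=f(q)=v\otimes e$.

Let $\mathfrak c$ be the finitely generated ideal generated by the coordinates of $v$. Then $v\in\mathfrak cQ\subseteq P+\mathfrak{cm}Q$, so

$$
v\otimes e=f(v)\in\mathfrak{cm}\,(Q\otimes M).
$$

Applying (5) to each coordinate gives $\mathfrak c\subseteq\mathfrak{cm}$. By Nakayama's lemma, $\mathfrak c=0$. Hence $v=0$ and $q\in P_0\subseteq P$. ∎

**Proof of Theorem A.** Let $A$ be commutative and $\lambda\colon A\to B$ a ring epimorphism.

We first recall why $B$ is commutative. For $a\in A$, right multiplication by $\bar a$ on $B$ is $A$-linear. It is therefore $B$-linear, which means that $\bar a$ is central. It follows that right multiplication by any $b\in B$ is $A$-linear, so $b$ is central for the same reason.

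If $\lambda$ is flat, it is silting by Section 2. Conversely, suppose that $\lambda$ is silting. Then $\operatorname{Mod}B=\mathcal X_\sigma$ for some $\sigma$ such that $\mathcal D_\sigma$ is closed under direct sums.

Let $\mathfrak q$ be a prime of $B$. Put $\mathfrak p=\lambda^{-1}(\mathfrak q)$ and $R=A_{\mathfrak p}$, and let $k$ be the residue field of $R$. For every $R$-module $X$,

$$
\operatorname{Hom}_R(\sigma\otimes_AR,X)\cong\operatorname{Hom}_A(\sigma,X). \tag{6}
$$

Hence $\mathcal D_{\sigma\otimes R}$ is closed under direct sums. The residue field $K$ of $B_{\mathfrak q}$ is a $B$-module, so $\operatorname{Hom}_k(\sigma\otimes_Ak,K)\cong\operatorname{Hom}_A(\sigma,K)$ is bijective. Since $K$ is a nonzero $k$-vector space, $\sigma\otimes_Ak$ is bijective. By Lemma 3, so is $\sigma\otimes_AR$.

Now (6) gives $R\in\mathcal X_\sigma=\operatorname{Mod}B$, so $R\to R\otimes_AB$ is an isomorphism. The ring $B_{\mathfrak q}$ is a localization of $R\otimes_AB\cong A_{\mathfrak p}$, and is therefore flat over $A$.

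Finally, let $N'\subseteq N$ be $A$-modules. The kernel of $B\otimes_AN'\to B\otimes_AN$ is a $B$-module whose localization at every prime $\mathfrak q$ vanishes. So the kernel is zero, and $B$ is flat over $A$. ∎

## 4. Noncommutative rings

**Proof of Theorem B.** Keep the notation of Section 2, with $A$ arbitrary, and let $X\in\mathcal X_\sigma$. It remains only to prove that $X\to X\otimes_AB$ is injective.

*Claim. Let $b\in B$, and let $a,c$ be columns of length $m$ over $A$ with $\bar c=\bar ab$. If $u\in X^m$ satisfies $ua=0$, then $uc=0$.*

By Lemma 1(b), we may append elements of $I_b$ to $a$ so that $\bar a$ has a left inverse $b_2$. We append corresponding entries to $c$, keeping $\bar c=\bar ab$, and append zeros to $u$. There is then a tower $t$ beginning with

$$
C_0=\begin{pmatrix}1\\0\end{pmatrix},\quad a_1=\bar C_0,\quad b_1=(1,\,b),\quad C_1=(a\mid c),\quad a_2=\bar a,\quad b_2.
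$$

Take $y_0=0$ and all $z_n=0$ in Lemma 2. Since $uC_1C_0=ua=0$, we can start the recursion (3) with $u_1=0$ and $u_2=u$. The resulting solution has $y_1=uC_1=(0,uc)$.

Use this solution for the block $(\varnothing,t)$, and solve all other blocks, with zero right-hand sides, as in Step 1. This gives a map $g\colon Q\to X$ with $g\sigma=0$ and with $uc$ in its image. Since $X\in\mathcal X_\sigma$, we have $g=0$. This proves the claim.

Now let $x\in X$ and $b\in B$. Since $X=XI_b$, there are a row $u$ over $X$ and columns $a,c$ over $A$ with $x=ua$ and $\bar c=\bar ab$. Define

$$
x*b=uc.
$$

If $(u',a',c')$ is another choice, the claim applied to $(u,-u')$ and the concatenated columns gives $uc=u'c'$. So $x*b$ is well defined. It has the following properties.

* It is additive in $x$, by concatenation.
* It is additive in $b$. For $b,b'\in B$ we can use a single column $a$ with entries in $I_{(b,b')}$.
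* It satisfies $(xr)*b=x*(\bar rb)$ for $r\in A$. If $x=ua$ and $\bar c=\bar a\bar rb$, then $xr=u(ar)$, and both sides equal $uc$.
* It satisfies $x*1=x$, by taking $u=x$ and $a=c=1$.

Thus $x\otimes b\mapsto x*b$ is a well-defined left inverse of $X\to X\otimes_AB$. ∎
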